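\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mcal}{\mathcal}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Network Simplification in Half-Duplex:\\ A Proof by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Cardone, Ezzeldin, Fragouli and Tuninetti on Gaussian Half-Duplex (HD) diamond networks: some $N-1$ of the $N$ relays retain a fraction $\frac{N-1}{N}$ of the approximate capacity, and no larger fraction can be guaranteed.
The lower bound is obtained by sorting two lists of numbers. It uses no submodularity, induction or duality.
Tightness is proved for every $N$, with the capacity of each subnetwork bounded by at most two explicit cuts.
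The same sorting step yields the known fraction $\frac{k}{N}$ for $k$ relays.
\end{abstract}

\section{Introduction}
Suppose that a source reaches its destination through $N$ parallel relays, none of which can listen and transmit at the same time.
How much rate must be given up in order to switch one relay off?
This is a basic instance of the {\it network simplification} problem.
It was answered in~\cite{CEFT}: a well-chosen relay costs at most a fraction $\frac1N$ of the approximate capacity, and in the worst case it costs that much.

The difficulty in Half-Duplex (HD) is that the value of a cut is an average over listen/transmit states, and the strongest link across the cut changes from one state to another.
In this paper we show that this can be handled by sorting the cut terms separately in each state.

\subsection{Related Work}
Network simplification originates in~\cite{NOF}, where the tight fraction $\frac{k}{k+1}$ was found for $k$ relays of a full-duplex diamond network.
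In HD, two relays always retain half of the approximate capacity~\cite{BF}, and the tight fraction for one relay is $1/(2+2\cos\frac{2\pi}{N+2})$~\cite{JMC}.
The fraction $\frac{N-1}{N}$ was obtained in~\cite{CFT} for $N\in\{2,3\}$, with a case analysis for $N=3$, and in~\cite[Theorem~6]{CEFT} for general $N$.
We are not aware of another published proof of the general case.\footnote{All statement numbers and comparisons refer to the arXiv version of~\cite{CEFT}. We have not consulted its journal version.}

The lower bound in~\cite{CEFT} rests on an inequality for a submodular function evaluated on many sets, which also appears in~\cite[Theorem~2]{HKL} (see~\cite[Section~2]{SLC}).
In~\cite{CEFT} this inequality is proved by a nested induction, turned into a statement on full-duplex cuts, and then carried over to HD.
For tightness, a family of networks is exhibited, and the capacities of its $(N-1)$-relay subnetworks are evaluated numerically for $N\le 10$.

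Another route is suggested by~\cite{CO}, where Edmonds' polymatroid intersection theorem~\cite{Edmonds} is used to split the rate of a full-duplex diamond network among its relays.
One can do the same in HD for a fixed schedule, and then discard the relay with the smallest share.
That route leaves the work to a min-max theorem, and we do not use it.

\subsection{Contributions}
The theorem is that of~\cite{CEFT}. From that paper we also take the auxiliary cuts $\mcal{E}_j$, the worst-case network and its two-state schedule. Our contributions concern the proof:
\begin{enumerate}
\item We replace all the submodular machinery by one observation: a number that is at most $j$ entries of a list is at most the $j$-th largest entry.
With this, a single short argument takes the place of Lemmas~1, 2, 3, 7 and~9 and Appendices~A--D of~\cite{CEFT}.
\item We replace the numerical evaluation by the sum of two cuts, which proves tightness for every $N$.
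\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} defines the approximate capacity.
Section~\ref{sec:cover} contains the sorting argument.
Section~\ref{sec:main} proves the theorem and extends the lower bound to $k$ relays.
Section~\ref{sec:concl} concludes the paper.

\subsection{Notation}
We write $[a:b]=\{a,a+1,\dots,b\}$ and $\mcal{A}^c=[1:N]\setminus\mcal{A}$.
A maximum over the empty set is $0$.

\section{System Model and Known Results}
\label{sec:model}
A {\it state} is a vector $s\in\{0,1\}^N$, where $s_i=0$ if relay $i$ listens and $s_i=1$ if it transmits.
In state $s$, relay $i$ and the destination respectively observe
\begin{align*}
Y_i=(1-s_i)h_iX_0+Z_i,\qquad Y_{N+1}=\sum_{i=1}^N s_ig_iX_i+Z_{N+1}.
\end{align*}
Here $X_0$ is the input of the source, all inputs have unit power, and the noises are independent $\mcal{CN}(0,1)$.
The link capacities $\ell_i=\log(1+|h_i|^2)$ and $r_i=\log(1+|g_i|^2)$ can be any nonnegative numbers.
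A {\it schedule} $\lambda$ is a probability distribution on the states.

A {\it cut} of a subnetwork $\mcal{K}\subseteq[1:N]$ is a partition $(\mcal{A},\mcal{B})$ of $\mcal{K}$, where $\mcal{A}$ is on the destination side, $\mcal{B}$ is on the source side, and either may be empty.
With $\ell_{i,s}=(1-s_i)\ell_i$ and $r_{i,s}=s_ir_i$, its values in state $s$ and under $\lambda$ are
\begin{align}
\label{eq:value}
v_s(\mcal{A},\mcal{B})=\max_{i\in\mcal{A}}\ell_{i,s}+\max_{i\in\mcal{B}}r_{i,s},
\qquad
v_\lambda(\mcal{A},\mcal{B})=\sum_s\lambda_s\,v_s(\mcal{A},\mcal{B}).
\end{align}
The rate of $\mcal{K}$ under $\lambda$ and the {\it approximate capacity} of $\mcal{K}$ are
\begin{align}
\label{eq:cap}
\mathsf{R}^\lambda_{\mcal{K}}=\min_{\mcal{A}\subseteq\mcal{K}}v_\lambda(\mcal{A},\mcal{K}\setminus\mcal{A}),
\qquad
\mathsf{C}_{\mcal{K}}=\max_\lambda \mathsf{R}^\lambda_{\mcal{K}}.
\end{align}
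The rate depends only on the marginal of $\lambda$ on $\mcal{K}$, called the natural schedule in~\cite{CEFT}.
Every schedule of $\mcal{K}$ is such a marginal, so~\eqref{eq:cap} agrees with the definition used there.
The quantity $\mathsf{C}_{[1:N]}$ differs from the Shannon capacity by a gap that depends only on $N$~\cite{ADT,CTKS}.
This fact is only motivation: the proofs below use nothing but~\eqref{eq:value} and~\eqref{eq:cap}.

\section{A Covering Lemma for Diamond Networks}
\label{sec:cover}
In this section we compare the full network with a family of subnetworks that covers the relays evenly.

\begin{lem}[{\bf Covering lemma}]
\label{lem:cover}
Let each relay belong to exactly $k\ge1$ of the subnetworks $\mcal{K}_1,\dots,\mcal{K}_n$. Then, for every schedule $\lambda$,
\begin{align*}
k\,\mathsf{R}^\lambda_{[1:N]}\le\sum_{m=1}^n\mathsf{R}^\lambda_{\mcal{K}_m}.
\end{align*}
\end{lem}

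\begin{IEEEproof}
Let $(\mcal{A}_m,\mcal{B}_m)$ be a minimum cut of $\mcal{K}_m$ under $\lambda$.
For $j\in[1:k]$, let $\mcal{E}_j$ be the set of relays that lie in at least $j$ of the sets $\mcal{A}_m$.
Every other relay lies in at least $k+1-j$ of the sets $\mcal{B}_m$.

Fix a state $s$.
Sort the $n$ numbers $\max_{i\in\mcal{A}_m}\ell_{i,s}$ as $\alpha_1\ge\dots\ge\alpha_n\ge0$, and the $n$ numbers $\max_{i\in\mcal{B}_m}r_{i,s}$ as $\beta_1\ge\dots\ge\beta_n\ge0$.
If $i\in\mcal{E}_j$, then at least $j$ entries of the first list are no smaller than $\ell_{i,s}$, so $\ell_{i,s}\le\alpha_j$.
Likewise, if $i\notin\mcal{E}_j$, then $r_{i,s}\le\beta_{k+1-j}$.
Since $k\le n$, we get
\begin{align}
\label{eq:sort}
\sum_{j=1}^k v_s(\mcal{E}_j,\mcal{E}_j^c)
\le\sum_{j=1}^k(\alpha_j+\beta_{k+1-j})
\le\sum_{m=1}^n v_s(\mcal{A}_m,\mcal{B}_m).
\end{align}
None of the cuts in~\eqref{eq:sort} depends on $s$, so we may average over $\lambda$.
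Each of the $k$ terms on the left becomes at least $\mathsf{R}^\lambda_{[1:N]}$, and the $m$-th term on the right becomes $\mathsf{R}^\lambda_{\mcal{K}_m}$.
\end{IEEEproof}

\section{The Tight Guarantee for $N-1$ Relays}
\label{sec:main}
In this section we prove the main theorem of~\cite{CEFT}. As in that paper, tightness for odd $N$ is reached in the limit of one very strong link.

\begin{thm}[{\cite[Theorem 6]{CEFT}}]
\label{thm:main}
Let $N\ge2$. Every $N$-relay Gaussian HD diamond network has a subnetwork $\mcal{K}$ with $|\mcal{K}|=N-1$ and
\begin{align*}
\mathsf{C}_{\mcal{K}}\ge\frac{N-1}{N}\,\mathsf{C}_{[1:N]}.
\end{align*}
For each $N$, the fraction $\frac{N-1}{N}$ cannot be increased.
\end{thm}

\begin{IEEEproof}
{\it Lower bound.}
Each relay belongs to exactly $N-1$ of the $N$ subnetworks $\mcal{K}_m=[1:N]\setminus\{m\}$.
For an optimal schedule $\lambda^\star$ of the full network, Lemma~\ref{lem:cover} gives
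\begin{align}
\label{eq:lower}
(N-1)\,\mathsf{C}_{[1:N]}\le\sum_{m=1}^N\mathsf{R}^{\lambda^\star}_{\mcal{K}_m}\le N\max_m\mathsf{C}_{\mcal{K}_m}.
\end{align}

{\it Tightness.}
We use the network of~\cite{CEFT}, with all link capacities multiplied by $N$.
For each even $u\in[2:N]$ it has two {\it twins of level $u$}, both with
\begin{align}
\label{eq:net}
(\ell,r)=(u,\;N+2-u).
\end{align}
If $N$ is odd, it also has one {\it spare} relay with $(\ell,r)=(L,1)$, where $L>0$.

{\it (i) Removing any relay leaves approximate capacity at most $N-1$.}
If the spare is removed, put all other relays on the destination side. This cut has value at most $N-1$ in every state.

If a twin of level $u$ is removed, let $t$ be the other twin of that level.
Let $\mcal{A}$ consist of the twins of lower level, and $\mcal{B}$ of the twins of higher level and the spare, if any.
Then $\ell_i\le u-2$ on $\mcal{A}$ and $r_i\le N-u$ on $\mcal{B}$.
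The links of $t$ exceed these two nonnegative bounds by $2$, but only one of them is active in any state.
Hence, for every $s$,
\begin{align*}
v_s(\mcal{A}\cup\{t\},\mcal{B})+v_s(\mcal{A},\mcal{B}\cup\{t\})\le 2(N-2)+2=2(N-1).
\end{align*}
Under any schedule, one of these two cuts therefore has value at most $N-1$.

{\it (ii) The full network achieves $N$ if $N$ is even, and $\frac{NL}{N+L}$ if $N$ is odd.}
Split the twins into two teams, each with one relay of every level.
Let $\lambda$ consist of two equally likely states: one team listens while the other transmits, and vice versa. The spare transmits in both.

Take a cut $(\mcal{A},\mcal{B})$ with the spare, if any, in $\mcal{B}$.
Fix a team, and let $u$ be the highest level of its members in $\mcal{A}$, with $u=0$ if there are none.
When this team listens, the $\ell$-term of $v_s$ is at least $u$.
When it transmits, the $r$-term is at least $N-u$.
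Indeed, this is supplied by its member of level $u+2$ if $u\le N-2$, is supplied by the spare if $u=N-1$, and is trivial if $u=N$.
The two teams account for the four different terms of the two states, so $v_\lambda(\mcal{A},\mcal{B})\ge\frac12(N+N)=N$.
This settles even $N$.

For odd $N$, follow $\lambda$ for a fraction $\frac{L}{N+L}$ of the time, and let all relays listen for the remaining fraction $\frac{N}{N+L}$.
A cut with the spare in $\mcal{B}$ collects at least $\frac{NL}{N+L}$ from the first part, and a cut with the spare in $\mcal{A}$ collects at least as much from the second.

By (i) and (ii), $\max_m\mathsf{C}_{\mcal{K}_m}/\mathsf{C}_{[1:N]}$ is at most $\frac{N-1}{N}$ for even $N$, and at most $\frac{N-1}{N}\left(1+\frac NL\right)$ for odd $N$. Letting $L\to\infty$ completes the proof.
\end{IEEEproof}

\begin{rem}
By~\eqref{eq:lower}, some subnetwork meets the guarantee while keeping the schedule $\lambda^\star$ of the full network.
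Moreover, for even $N$ the two-state schedule is optimal for the network in~\eqref{eq:net} and for all of its $(N-1)$-relay subnetworks.
Indeed, their $N$ rates are each at most $N-1$ by (i), and they sum to at least $N(N-1)$ by (ii) and Lemma~\ref{lem:cover}.
So they all equal $N-1$, and~\eqref{eq:lower} gives $\mathsf{C}_{[1:N]}=N$.
This recovers~\cite[Corollary~8]{CEFT}.
\end{rem}

\subsection{Selecting any number of relays}
Other covers give two further results of~\cite{CEFT}, namely its Lemmas~1 and~9. The second is obtained without recursion and with an explicit list of $N$ candidate subnetworks.

\begin{cor}
Let $\lambda$ be any schedule.
\begin{enumerate}
\item For every $\mcal{K}\subseteq[1:N]$, we have $\mathsf{R}^\lambda_{[1:N]}\le\mathsf{R}^\lambda_{\mcal{K}}+\mathsf{R}^\lambda_{\mcal{K}^c}$.
\item For every $k\in[1:N]$, some set $\mcal{K}$ of $k$ cyclically consecutive relays has $\mathsf{R}^\lambda_{\mcal{K}}\ge\frac kN\mathsf{R}^\lambda_{[1:N]}$.
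\end{enumerate}
\end{cor}

\begin{IEEEproof}
The sets $\mcal{K}$ and $\mcal{K}^c$ cover each relay once. The $N$ sets $\{m+1,\dots,m+k\}$, with $m\in[1:N]$ and indices taken modulo $N$, cover each relay $k$ times. Apply Lemma~\ref{lem:cover} to each family.
\end{IEEEproof}

\section{Discussion and Conclusions}
\label{sec:concl}
We close by explaining why the two halves of the proof can be so short.

\smallskip
\noindent{\bf 1) The order may change with the state.}
Submodularity serves to rearrange the cuts $(\mcal{A}_m,\mcal{B}_m)$, two sets at a time, into the nested sets $\mcal{E}_j$.
But each cut term in~\eqref{eq:value} is a maximum, and the term of $\mcal{E}_j$ can be compared directly with the $j$-th largest term of the sets $\mcal{A}_m$.
Which subnetwork supplies that term depends on the state. This does no harm, because only the sum of the list is used.

\smallskip
\noindent{\bf 2) No subnetwork schedule has to be optimized.}
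A relay that has lost its twin can raise either of two adjacent cuts, but never both in the same state.
Adding the two cuts removes the schedule from the bound.

\smallskip
In this paper we derived the tight fraction $\frac{N-1}{N}$, for every $N$, from the definition of the approximate capacity alone.
The argument does not determine the optimal fraction for $2\le k\le N-2$ relays.

\end{document}
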